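\documentclass[11pt, letterpaper, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\rra}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{Lie II theorem for Lie algebroids via the Maurer--Cartan form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhu's Lie II theorem: a morphism of Lie
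algebroids $A\to B$, integrable or not, lifts to a morphism from the
universal stacky groupoid $\cG(A)$ to any \'etale stacky Lie groupoid
with algebroid $B$. The lift is unique up to a unique 2-morphism. We
observe that the space of $A$-paths is a Banach vector bundle, and we
solve an ordinary differential equation along its rays. Multiplicativity,
coherence and uniqueness are then read off at the zero section.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie's second theorem says that a homomorphism out of a simply connected
Lie group is the same thing as a homomorphism out of its Lie algebra. One
can ask for such a statement for any \emph{Lie algebroid}, that is, a vector
bundle $A\to M$ with an anchor $\rho:A\to TM$ and a Lie bracket on sections
obeying $[X,uY]=u[X,Y]+\rho(X)(u)Y$ for functions $u$. Lie algebras, tangent
bundles and cotangent bundles of Poisson manifolds are the standard examples.

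For algebroids that come from Lie groupoids, Lie II is due to Mackenzie
and Xu \cite{maxu} and to Moerdijk and Mr\v{c}un \cite{mm:lie2}. Some
algebroids do not come from Lie groupoids \cite{am}, and Crainic and
Fernandes \cite{cf} found the obstructions by studying a foliation on the
space of $A$-paths (see \cite{cafe} for the Poisson case). Tseng and Zhu
\cite{tz} showed that the monodromy groupoid of this foliation always presents
an \emph{\'etale stacky Lie groupoid}, or \emph{W-groupoid}, $\cG(A)\rra M$
with Lie algebroid $A$. The subject of this paper is its universal property.

\begin{thm}[Lie II for Lie algebroids]\label{thm:lieii}
Let $\cH\rra N$ be a W-groupoid with Lie algebroid $B$. Every Lie algebroid
morphism $\phi:A\to B$, over an arbitrary smooth map $f:M\to N$, is induced
by a morphism of W-groupoids $\Phi:\cG(A)\to\cH$. Any two morphisms inducing
$\phi$ are related by exactly one 2-morphism of W-groupoids.
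\end{thm}

This is the main theorem of Zhu's paper \cite[Theorem 1.3]{z:lie2}, with the
addition that the 2-morphism is unique. The proof given there, which is also
the one recalled in \cite[Section 3]{trz}, is simplicial. It translates
W-groupoids into Lie 2-groupoids \cite{z:tgpd} and identifies $\cG(A)$ with a
truncation of Sullivan's realization of $A$. It then applies an infinite
horn-filling construction \cite{z:kan} to the nerve of a local groupoid, and
compares the result with $\cG(A)$ by subdividing triangles. Nuiten
\cite{nuiten} treats Lie II for higher stacks, under connectivity hypotheses,
by means of derived geometry.

Our proof needs path lifting for covering spaces and ordinary differential
equations. Both groupoids carry a Maurer--Cartan form $\theta$, and the problem
amounts to solving
\begin{equation}\label{eq:main}
\theta\circ d\Phi=\phi\circ\theta\quad\text{along the source fibres},
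\qquad \Phi(1)\cong 1 .
\end{equation}
The chart $P$ of $\cG(A)$ formed by the $A$-paths is a vector bundle over $M$
(Lemma \ref{lemma:roll}), so we can solve \eqref{eq:main} on $P$ by
integrating along rays, as in the Poincar\'e lemma. The solution has zero
derivative along the foliation, and therefore descends to $\cG(A)$ (Lemma
\ref{lemma:leaf}). Finally, $\Phi(g)\Phi(h)$ and $\Phi(gh)$ solve the same
equation in $g$. Hence the evident 2-morphism between them at $g=1$ extends
uniquely, and all coherence conditions can be tested at $g=1$. From \cite{tz}
we take only the construction of the objects named in the theorem. No result
of \cite{z:lie2} is used; in particular we do not use that $\cG(A)$ is
source-2-connected, which is deduced there from Lie II.

The plan is Cartan's classical one for Lie groups, by Darboux derivatives and
development \cite[Chapter 3]{sharpe}. For Lie groupoids, the Maurer--Cartan
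form appears in \cite[Section 4]{fs}, and the development of $A$-paths with its
variation equation in \cite[Section 1]{cf}; see \cite[Theorem 4.7]{shaltut} for
a recent proof of Lie II by paths for infinite dimensional Lie groupoids. Lemma
\ref{lemma:leaf} is a form of the known universal property of the monodromy
groupoid (compare \cite[Section 3]{dhl} and \cite{tv}). The local rigidity of
2-morphisms between \'etale objects is exploited in \cite[Section 5]{tz} and
\cite[Section 4.1]{wz}. Lemma \ref{lemma:roll} adapts to algebroids Cartan's
rolling map \cite[Chapter IV, Theorem 4.1]{kn}, which Eells and Elworthy
\cite{ee} used to parametrize path spaces. Our contribution is to show that
these ideas, taken together, settle the stacky problem including its
2-morphisms.

\section{Technical tools}\label{sec:tools}

Lie algebroids are finite dimensional, with Hausdorff second countable bases.
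\'Etale stacks are finite dimensional and subject to no separation condition.
Other manifolds and vector bundles may be Banach, as the path space requires.

\subsection{\'Etale stacks and foliations}

We use the description of maps of stacks by bibundles
\cite[Section 3]{tz}. Let $\cX$ be presented by an \'etale groupoid
$X_1\rra X_0$. A map $g:S\to\cX$ from a manifold is a principal $X_1$-bundle
$\pi:E\to S$ with moment map $J:E\to X_0$, and a 2-morphism is an isomorphism
of bundles. Maps and 2-morphisms glue along open covers. If $K\rra S$ is a Lie
groupoid, a map from its stack to $\cX$ is such a bundle with an action of $K$
along $\pi$ that preserves $J$ and commutes with $X_1$. In this case the
2-morphisms are the $K$-equivariant isomorphisms.

The projection $\pi$ is \'etale, and a local section $\sigma$ of it gives a
\emph{local lift} $J\sigma$ of $g$ to $X_0$. Two local lifts differ by the
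germs of diffeomorphisms attached to arrows of $X_1$. Tangent spaces and
differentials are defined through local lifts. Thus an isomorphism of points
$\kappa:x\to x'$ induces $\kappa_*:T_x\cX\to T_{x'}\cX$, and the differentials
of isomorphic maps correspond under these identifications.

For a foliation $\cF$ of $S$, let $\Mon(\cF)\rra S$ be the monodromy groupoid,
whose arrows are leafwise paths up to leafwise homotopy
\cite[Section 5.2]{mm}. We write $[S/\cF]$ for the stack that it presents.

\begin{lemma}\label{lemma:leaf}
Let $\cX$ be an \'etale stack. Composition with $S\to[S/\cF]$ is an equivalence
from the groupoid of maps $[S/\cF]\to\cX$ to the groupoid of maps $g:S\to\cX$
with $dg|_{T\cF}=0$ and all 2-morphisms between them.
\end{lemma}

\begin{proof}
Let $g=(E,\pi,J)$ satisfy $dg|_{T\cF}=0$. Cover $S$ by foliation charts
$Q\times T$, with plaques the balls $Q\times\{t\}$, over which $\pi$ has a
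section. The corresponding local lift factors through a map $T\to X_0$. Hence
\[
E|_{Q\times T}\cong Q\times(T\times_{X_0}X_1),
\]
where the second factor is \'etale over $T$. So $\pi$ is a covering over each
leaf, and path lifting defines an action of $\Mon(\cF)$ on $E$. Inside a chart
this action changes only the $Q$-coordinate, so it is smooth, preserves $J$ and
commutes with $X_1$. The same then holds everywhere, because near any given
arrow the arrows of $\Mon(\cF)$ factor smoothly into arrows lying in charts.
Thus $g$ descends to $[S/\cF]$.

Conversely, let $E$ define a map $[S/\cF]\to\cX$. Acting on a point of $E$ by
the initial segments of a leafwise path gives a continuous lift of that path,
on which $J$ is constant. Therefore $dg|_{T\cF}=0$, and the action is the one
given by path lifting. Every isomorphism of bundles commutes with path lifting,
so it is automatically equivariant.
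\end{proof}

\subsection{W-groupoids and their morphisms}

A \emph{W-groupoid} $\cH\rra N$ \cite[Definition 3.1]{z:tgpd} is an \'etale
stack $\cH$ with surjective submersions $\bs,\bt:\cH\to N$, a product $gh$
defined when $\bs(g)=\bt(h)$, a unit immersion $y\mapsto 1_y$, and an inverse.
The groupoid axioms hold up to 2-morphisms
\[
\alpha:(gh)k\to g(hk),\qquad l_g:1g\to g,\qquad r_g:g1\to g,\qquad
g^{-1}g\cong1,\qquad gg^{-1}\cong 1 .
\]
Here $g,h,k$ stand for maps from a variable manifold to $\cH$, and all
2-morphisms are natural in them. We write $\circ$ for the composition of
2-morphisms and $\cdot$ for their product in $\cH$, and we denote the identity
2-morphism of $k$ by $k$. Of the coherence conditions we need only
\begin{equation}\label{eq:coh}
l_{hk}\circ\alpha=l_h\cdot k,\qquad l_1=r_1 .
\end{equation}
Both are recorded in the cited definition and the remark after it, and both
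follow from the pentagon and triangle axioms \cite{kelly}.

\begin{defi}\label{def:mor}
A \emph{morphism} from $\cG\rra M$ to $\cH\rra N$ over $f:M\to N$ is a map
$\Phi:\cG\to\cH$ with $\bs\Phi=f\bs$ and $\bt\Phi=f\bt$, together with
2-morphisms $\eta:1_{f(x)}\to\Phi(1_x)$ and
$\mu_{g,h}:\Phi(g)\Phi(h)\to\Phi(gh)$ such that
\begin{align}
\Phi(l_h)\circ\mu_{1,h}&=l_{\Phi h}\circ(\eta^{-1}\cdot\Phi h),
  \tag{L}\label{eq:L}\\
\Phi(r_g)\circ\mu_{g,1}&=r_{\Phi g}\circ(\Phi g\cdot\eta^{-1}),
  \tag{R}\label{eq:R}\\
\Phi(\alpha)\circ\mu_{gh,k}\circ(\mu_{g,h}\cdot\Phi k)
 &=\mu_{g,hk}\circ(\Phi g\cdot\mu_{h,k})\circ\alpha.
  \tag{A}\label{eq:A}
\end{align}
A \emph{2-morphism of W-groupoids} $(\Phi,\eta,\mu)\to(\Phi',\eta',\mu')$ is a
2-morphism $\nu:\Phi\to\Phi'$ such that
\begin{equation}\label{eq:2mor}
\nu_1\circ\eta=\eta',\qquad
\nu_{gh}\circ\mu_{g,h}=\mu'_{g,h}\circ(\nu_g\cdot\nu_h).
\end{equation}
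\end{defi}

Inverses require no further data, since $\mu$ and $\eta$ give
$\Phi(g^{-1})\Phi(g)\cong1$ and hence $\Phi(g^{-1})\cong\Phi(g)^{-1}$.

Near the units, local lifts of the structure maps of $\cH$ form a local Lie
groupoid, whose algebroid is by definition the \emph{Lie algebroid} $B$ of
$\cH$ \cite[Section 5]{tz}. Explicitly, put $T^{\bs}\cH=\ker d\bs$. Then
$B_y=T^{\bs}_{1_y}\cH$, the anchor is $d\bt$, and two sections are bracketed by
extending them to vector fields by right translation, taking the bracket, and
restricting to the units. The map $\Lie(\Phi)$ \emph{induced} by a morphism is
its differential along the source fibres at the units, where $\eta$ identifies
$\Phi(1)$ with $1$.

\subsection{The Maurer--Cartan form}

For a point $g$ of $\cH$, the right translation
$R_g:\bs^{-1}(\bt g)\to\bs^{-1}(\bs g)$ is an isomorphism of \'etale stacks,
with inverse $R_{g^{-1}}$. Likewise the left translation $L_g$ is an
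isomorphism of target fibres. The \emph{Maurer--Cartan form} is the family of
linear isomorphisms
\[
\theta_g:=\big((l_g)_*\circ d_1R_g\big)^{-1}:\;T^{\bs}_g\cH\longrightarrow
B_{\bt g}.
\]
It is smooth in $g$, since $d_1R_g$ is a partial derivative of the product.

\begin{lemma}\label{lemma:mc}
\begin{enumerate}[(i)]
\item $\theta_{g'}\circ\kappa_*=\theta_g$ for every isomorphism
$\kappa:g\to g'$.
\item $\theta\circ dR_h=\theta$ for every point $h$.
\item On an \'etale chart $H_0$ of $\cH$, the map $\theta:\ker d\bs\to B$ is a
Lie algebroid morphism over $\bt$.
\item A morphism $\Phi:\cG\to\cH$ induces $\phi$ if and only if
$\theta\circ d\Phi=\phi\circ\theta$ on $T^{\bs}\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is the naturality of $R_g$ and $l_g$ in $g$. It shows that all
isomorphisms $g\to g'$ induce the same map on $T^{\bs}\cH$, so we may suppress
them when we differentiate along source fibres. Differentiating
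$R_hR_g\cong R_{gh}$ at the unit now gives (ii). Differentiating
$\Phi R_g\cong R_{\Phi g}\Phi$ at the unit gives
$\theta\circ d\Phi=\Lie(\Phi)\circ\theta$, which proves (iv).

For a section $\beta$ of $B$, let $\beta^R=\theta^{-1}(\beta\circ\bt)$, a vector
field on $H_0$. Local lifts of right translations are local diffeomorphisms
between source fibres of $H_0$. By (i) and (ii) they preserve these vector
fields, hence also their brackets. The identity
$[\beta_1^R,\beta_2^R]=[\beta_1,\beta_2]^R$ holds at the units by definition, so
it holds everywhere. Moreover $\bt R_g=\bt$ gives
$d\bt(\beta^R)=\rho(\beta)\circ\bt$. As the $\beta^R$ span $\ker d\bs$, these two
identities prove (iii).
\end{proof}

The \emph{Darboux derivative} of $g:S\to\cH$ is $\delta g:=\theta\circ dg$,
defined on the vectors killed by $d(\bs g)$. It covers $\bt g$, so an equality
$\delta g=\delta h$ includes the equality $\bt g=\bt h$. Isomorphic maps have
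the same Darboux derivative by (i). Here is the converse.

\begin{lemma}\label{lemma:rigid}
Let $V\to S$ be a vector bundle and $g,h:V\to\cH$. Suppose that $\bs g$ and
$\bs h$ are constant on each fibre, and that $\delta g=\delta h$ along the
fibres. Then every 2-morphism $g|_S\to h|_S$ over the zero section extends
uniquely to a 2-morphism $g\to h$.
\end{lemma}

\begin{proof}
We may assume $\bs g=\bs h$, since otherwise there is nothing to extend. Put
$k=h^{-1}g$, so that $hk\cong g$. The source and the target of $k$ are constant
on each fibre. For $v$ tangent to a fibre, the chain rule and Lemma
\ref{lemma:mc}(ii) therefore give
\[
\delta g(v)=\theta\big(dR_k\,dh(v)+dL_h\,dk(v)\big)
=\delta h(v)+\theta\big(dL_h\,dk(v)\big).
\]
As $\theta$ and $dL_h$ are injective, $dk(v)=0$.

The foliation of $V$ by its fibres has monodromy groupoid $V\times_SV$, which
presents $S$. By Lemma \ref{lemma:leaf}, both $k$ and $1_{\bs h}$ are pulled
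back from $S$, and the 2-morphisms $k\to1_{\bs h}$ correspond bijectively to
their restrictions to the zero section. Left multiplication by $h$ identifies
them with the 2-morphisms $g\to h$, compatibly with restriction.
\end{proof}

\section{The universal groupoid and its path chart}\label{sec:univ}

Let $P=P_0A$ be the Banach manifold of $C^1$ paths $a:[0,1]\to A$ whose base
path $\gamma$ satisfies $\dot\gamma=\rho(a)$, and for which $a$ and $\dot a$
vanish at both ends. Let $p:P\to M$ send $a$ to $\gamma(0)$. The $A$-homotopy
classes are the leaves of a foliation $\cF$ of finite codimension on $P$
\cite{cf, tz}. By \cite[Theorem 1.2]{tz} and its construction (see also the
remark after \cite[Definition 3.1]{z:tgpd}),
\[
\cG=\cG(A):=[P/\cF]\rra M
\]
is a W-groupoid with Lie algebroid $A$. If $q:P\to\cG$ is the projection, a
surjective submersion, then $\bs q(a)=\gamma(0)$, $\bt q(a)=\gamma(1)$ and
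$1_x=q(0_x)$, where $0_x$ is the zero path at $x$. This is all that we use. We
need neither the formula for the product nor the equation of an $A$-homotopy.

\begin{lemma}\label{lemma:roll}
The map $p:P\to M$ admits the structure of a Banach vector bundle with zero
section $x\mapsto 0_x$.
\end{lemma}

\begin{proof}
Choose a complete Riemannian metric on $M$. Adding its pull-back by $\rho$ to
any fibre metric on $A$, we get a fibre metric with $|\rho(v)|\le|v|$. Choose a
metric connection on $A$. Let $\Fr\to M$ be the bundle of orthonormal frames
$w:\R^n\to A_x$, and let $U$ be the Banach space of $C^1$ paths
$\xi:[0,1]\to\R^n$ for which $\xi$ and $\dot\xi$ vanish at both ends. Given
$(w_0,\xi)\in\Fr\times U$, solve
\begin{equation}\label{eq:roll}
\dot w=\text{the horizontal lift at $w$ of }\rho(w\xi),\qquad w(0)=w_0 .
\end{equation}
The base path has speed at most $\max|\xi|$. By completeness $w$ stays in a
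compact subset of $\Fr$, so it exists on all of $[0,1]$. The path $a=w\xi$
satisfies $\dot\gamma=\rho(a)$. By the product rule, the boundary conditions on
$a$ are equivalent to those on $\xi$. We obtain a map
\[
\Fr\times_{O(n)}U\longrightarrow P,\qquad [w_0,\xi]\longmapsto w\xi,
\]
over $M$, which sends the zero section to the zero paths.

Given $a\in P$, take a horizontal lift $w$ of its base path and put
$\xi=w^{-1}a$. By uniqueness of solutions of \eqref{eq:roll}, the map
$a\mapsto[w(0),\xi]$ is inverse to the previous one. Both maps are smooth,
because the solution of an ordinary differential equation, as a $C^1$ path,
depends smoothly on its initial value and on Banach parameters.
\end{proof}

We fix such a structure. For $a,v\in P_x:=p^{-1}(x)$, the expressions $\tau a$
and $a+v$ always refer to it, and not to pointwise operations in $A$. Write
$\cG^{(n)}$ for the stack of composable strings $(g_1,\dots,g_n)$, with
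$\cG^{(0)}=M$.

\begin{lemma}\label{lemma:unit}
Let $F,F':\cG^{(n)}\to\cH$, where $n\ge1$. Suppose that, as $g_1$ moves in a
source fibre and the other variables stay fixed, $\bs F$ and $\bs F'$ are
constant.
\begin{enumerate}[(i)]
\item If $F$ and $F'$ have the same Darboux derivative with respect to $g_1$,
then every 2-morphism between their restrictions to $g_1=1$ extends uniquely to
a 2-morphism $F\to F'$.
\item Two 2-morphisms $F\to F'$ that agree at $g_1=1$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^{(n)}$ be the manifold of composable strings of paths, with $P^{(0)}=M$.
End points are constant on the leaves of $\cF$, so $P^{(n)}$ is foliated by
products of leaves. The monodromy groupoid of this foliation is
$\Mon(\cF)\times_M\dots\times_M\Mon(\cF)$, which presents $\cG^{(n)}$. By Lemma
\ref{lemma:leaf}, the 2-morphisms in question can thus be computed on $P^{(n)}$
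and $P^{(n-1)}$. The map $P^{(n)}\to P^{(n-1)}$ which forgets the first path is a
pull-back of the vector bundle $p$, and its zero section corresponds to $g_1=1$.
So (i) is Lemma \ref{lemma:rigid}. Item (ii) follows, because the existence of a
2-morphism $F\to F'$ implies the hypothesis of (i).
\end{proof}

\section{Lie II theorem}\label{sec:lieii}

We keep $\cG=\cG(A)$, and we fix $\cH$, $\phi$ and $f$ as in Theorem
\ref{thm:lieii}.

\subsection{Integrating along rays}

\begin{defi}
A \emph{primitive} of $\phi$ is a map of stacks $\Phi:\cG\to\cH$ with
$\bs\Phi=f\bs$ and $\theta\circ d\Phi=\phi\circ\theta$ on $T^{\bs}\cG$ (hence
$\bt\Phi=f\bt$), together with a 2-morphism $\eta:1_{f(x)}\to\Phi(1_x)$ of maps
$M\to\cH$.
\end{defi}

\begin{prop}\label{prop:exist}
The morphism $\phi$ has a primitive.
\end{prop}

We first develop families of $B$-paths in $\cH$.

\begin{lemma}\label{lemma:develop}
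Let $S$ be a manifold, and let $b:S\times\R\to B$ be a smooth map whose base map
$\gamma$ satisfies $\partial_\tau\gamma=\rho(b)$, where $\tau$ is the coordinate
on $\R$. Then there is a map $g:S\times\R\to\cH$ with
$g|_{\tau=0}\cong1_{\gamma(\cdot,0)}$ and
\begin{equation}\label{eq:ode}
\partial_\tau(\bs g)=0,\qquad \delta g(\partial_\tau)=b .
\end{equation}
\end{lemma}

\begin{proof}
A \emph{box} is a set $O\times I$, with $O\subset S$ open and $I$ an open
interval. Any $\tau_0\in I$ can be made the origin of an identification
$I\cong\R$. So Lemma \ref{lemma:rigid} gives:
\begin{itemize}
\item[$(*)$] A 2-morphism between two solutions of \eqref{eq:ode} on a box, given
at one time $\tau_0$, extends uniquely to the box.
\end{itemize}

\emph{Local solutions.} Near a point $(x_0,\tau_0)$ write
$b=\sum b^i\,e_i(\gamma)$ in a local frame $e_i$ of $B$. In a coordinate
neighbourhood of an \'etale chart $H_0$, solve
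\[
\partial_\tau u=\sum b^i(x,\tau)\,e_i^R(u),
\]
with $u(\cdot,\tau_0)$ a local lift of $1_{\gamma(\cdot,\tau_0)}$. Then $\bt u$ and
$\gamma$ solve the same initial value problem in $N$, so they are equal. Hence
$u$ solves \eqref{eq:ode} on a box around $(x_0,\tau_0)$.

\emph{Prescribed values.} Let $u$ be a solution on $O\times I$, let $\tau_1\in I$,
and let $k:O\to\cH$ have target $\gamma(\cdot,\tau_1)$. By Lemma
\ref{lemma:mc}(ii), the product $u(x,\tau)\big(u(x,\tau_1)^{-1}k(x)\big)$ is a
solution on the same box. Its value at $\tau_1$ is isomorphic to $k$.

\emph{Gluing.} Fix $x_0\in S$ and $T>0$. By compactness there are solutions on
finitely many boxes $O\times I_1,\dots,O\times I_m$ covering
$\{x_0\}\times[-T,T]$, where $0\in I_1$ and each later interval meets the union of
the earlier ones. Adjust the first solution to have value $1_{\gamma(\cdot,0)}$ at
time $0$. Adjust each later one to match, at one time, the solution already
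built. By $(*)$ the two are isomorphic on their overlap, so they glue.

Thus $S\times\R$ is covered by boxes whose intervals contain $0$, each carrying
a solution and an isomorphism of its initial value with $1_{\gamma(\cdot,0)}$. On
the intersection of two such boxes, $(*)$ gives a unique 2-morphism respecting
these isomorphisms. Uniqueness implies the cocycle condition, so the solutions
glue to the required $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Define $c:P\times\R\to\cG$ by $c(a,\tau)=q(\tau a)$. Its source $p(a)$ does not
depend on $\tau$. Apply Lemma \ref{lemma:develop} to
$b=\phi(\delta c(\partial_\tau))$, whose base map is $\gamma=f\bt c$; the
hypothesis holds because $\theta$ and $\phi$ preserve anchors. We obtain
$g:P\times\R\to\cH$ with $\bs g(a,\tau)=fp(a)$. Put $D=g|_{\tau=1}$. We claim that
\begin{equation}\label{eq:claim}
\delta D=\phi\circ\delta q\qquad\text{along the fibres of }p .
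\end{equation}

Fix $a,v\in P_x$, and pull $g$ and $c$ back to $\R^2$ by
$(\epsilon,\tau)\mapsto(a+\epsilon v,\tau)$. Both now have constant source. By
Lemma \ref{lemma:mc}(iii), $\delta g$ and $\phi\circ\delta c$ are Lie algebroid
morphisms $T\R^2\to B$. They have the same base map $\gamma$ and the same value
$b$ on $\partial_\tau$. In a local frame with $[e_i,e_j]=\sum C_{ij}^ke_k$, the
value $z$ of such a morphism on $\partial_\epsilon$ satisfies the Maurer--Cartan
equation
\[
\partial_\tau z^k=\partial_\epsilon b^k-\sum_{i,j}C^k_{ij}(\gamma)\,b^iz^j .
\]
This is the same linear ordinary differential equation for both morphisms. For
both we have $z=0$ at $\tau=0$, since there $g\cong1_{f(x)}$ and $c=1_x$ are
constant. So the two values of $z$ agree for all $\tau$. At
$(\epsilon,\tau)=(0,1)$ this is \eqref{eq:claim}.

The leaves of $\cF$ lie in the fibres of $p$, and $dq$ vanishes along them. Since
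$\theta$ is injective, \eqref{eq:claim} gives $dD|_{T\cF}=0$. By Lemma
\ref{lemma:leaf}, $D\cong\Phi q$ for some $\Phi:\cG\to\cH$. As $q$ is a surjective
submersion with $\bs q=p$, the identities $\bs D=fp$ and \eqref{eq:claim} become
$\bs\Phi=f\bs$ and $\theta\circ d\Phi=\phi\circ\theta$.

Finally, $b$ vanishes over the zero section of $P$. Lemma \ref{lemma:rigid} then
gives $1_{f(x)}\cong g(0_x,\tau)$ on $M\times\R$, and at $\tau=1$ this provides
$\eta$.
\end{proof}

\subsection{From primitives to morphisms}

\begin{prop}\label{prop:mult}
For every primitive $(\Phi,\eta)$ of $\phi$ there is a unique $\mu$ that makes
$(\Phi,\eta,\mu)$ a morphism of W-groupoids.
\end{prop}

\begin{proof}
The maps $\Phi(g)\Phi(h)$ and $\Phi(gh)$ from $\cG^{(2)}$ to $\cH$ both have source
$f\bs(h)$. By Lemma \ref{lemma:mc}(ii), their Darboux derivatives with respect to
$g$ are
\[
\theta\circ dR_{\Phi h}\circ d\Phi=\phi\circ\theta
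\qquad\text{and}\qquad
\theta\circ d\Phi\circ dR_h=\phi\circ\theta\circ dR_h=\phi\circ\theta .
\]
Equation \eqref{eq:L} prescribes $\mu$ at $g=1$. So by Lemma \ref{lemma:unit}(i)
there is exactly one $\mu$ satisfying \eqref{eq:L}. By Lemma \ref{lemma:unit}(ii),
with $n=1$ and $n=3$, it suffices to verify \eqref{eq:R} and \eqref{eq:A} at $g=1$.

For \eqref{eq:R}, we use $r_1=l_1$, \eqref{eq:L} and naturality:
\[
\Phi(r_1)\circ\mu_{1,1}
=l_{\Phi1}\circ(\eta^{-1}\cdot\Phi1)
=\eta\circ l_1\circ(\eta^{-1}\cdot\eta^{-1})
=\eta\circ r_1\circ(\eta^{-1}\cdot\eta^{-1})
=r_{\Phi1}\circ(\Phi1\cdot\eta^{-1}).
\]

For \eqref{eq:A}, put $\lambda_u=l_u\circ(\eta^{-1}\cdot u):\Phi(1)u\to u$. This is
natural in $u$, and $\lambda_{uv}\circ\alpha=\lambda_u\cdot v$ by \eqref{eq:coh}.
Equation \eqref{eq:L} reads $\Phi(l_h)\circ\mu_{1,h}=\lambda_{\Phi h}$. Set $g=1$ in
\eqref{eq:A} and compose both sides with $\Phi(l_{hk})$. By \eqref{eq:coh} and the
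naturality of $\mu$, the left side becomes
\[
\Phi(l_h\cdot k)\circ\mu_{1h,k}\circ(\mu_{1,h}\cdot\Phi k)
=\mu_{h,k}\circ\big((\Phi(l_h)\circ\mu_{1,h})\cdot\Phi k\big)
=\mu_{h,k}\circ(\lambda_{\Phi h}\cdot\Phi k).
\]
By the naturality of $\lambda$, the right side becomes
\[
\lambda_{\Phi(hk)}\circ(\Phi1\cdot\mu_{h,k})\circ\alpha
=\mu_{h,k}\circ\lambda_{\Phi h\,\Phi k}\circ\alpha
=\mu_{h,k}\circ(\lambda_{\Phi h}\cdot\Phi k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lieii}]
Propositions \ref{prop:exist} and \ref{prop:mult} give a morphism, and it induces
$\phi$ by Lemma \ref{lemma:mc}(iv).

Let $(\Phi,\eta,\mu)$ and $(\Phi',\eta',\mu')$ both induce $\phi$. By Lemma
\ref{lemma:mc}(iv), both have Darboux derivative $\phi\circ\theta$. By Lemma
\ref{lemma:unit}(i) with $n=1$, there is exactly one $\nu:\Phi\to\Phi'$ with
$\nu_1\circ\eta=\eta'$. It remains to check the second equation of
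\eqref{eq:2mor}, and by Lemma \ref{lemma:unit}(ii) we may set $g=1$. Compose both
sides with $\Phi'(l_h)$. By \eqref{eq:L} and the naturality of $\nu$ they become
\[
\nu_h\circ l_{\Phi h}\circ(\eta^{-1}\cdot\Phi h)
\qquad\text{and}\qquad
l_{\Phi'h}\circ\big((\eta'^{-1}\circ\nu_1)\cdot\nu_h\big).
\]
Both are equal to $l_{\Phi'h}\circ(\eta^{-1}\cdot\nu_h)$.
\end{proof}

\section{Examples}

For $A=TM$, the leaves of $\cF$ are the homotopy classes of paths with fixed end
points. The anchor is the identity, so $\theta=d\bt$ on $\cG(TM)$.

\begin{ep}[Closed 1-forms]
A morphism from $TM$ to the Lie algebra $\R$ is a closed 1-form $\phi$. Take
$\cH=\R$. By Stokes' theorem the function $D(\dot\gamma)=\int_\gamma\phi$ satisfies
\eqref{eq:claim}, and it vanishes on the zero paths. So it is the function $D$ of
Proposition \ref{prop:exist}, whatever choices were made in Lemma
\ref{lemma:roll}. Our construction reduces here to the radial proof of the
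Poincar\'e lemma, applied to the closed form $(\bt q)^*\phi$ on the Banach space
$P_x$.
\end{ep}

\begin{ep}[$\cG(TS^2)$]
The automorphism group of a unit of $\cG(TS^2)$ is the fundamental group of a
space of based loops, namely $\pi_2(S^2)=\Z$; compare
\cite[Section 6]{z:lie2}. The pair groupoid $S^2\times S^2$ also has algebroid
$TS^2$, and its source fibres are simply connected. Nevertheless no morphism
$\Psi:S^2\times S^2\to\cG(TS^2)$ induces the identity. Otherwise Theorem
\ref{thm:lieii} would give $\Psi\circ(\bt,\bs)\cong\mathrm{id}$. The identity of
$\cG(TS^2)$ would then factor through a manifold, and all automorphism groups
would be trivial. So even for integrable $A$, one cannot replace $\cG(A)$ in
Theorem \ref{thm:lieii} by the source-simply connected Lie groupoid.
\end{ep}

\begin{thebibliography}{99}

\bibitem{am} R.~Almeida and P.~Molino, Suites d'Atiyah et feuilletages
transversalement complets, \emph{C. R. Acad. Sci. Paris S\'er. I} 300 (1985),
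13--15.

\bibitem{cafe} A.~S. Cattaneo and G.~Felder, Poisson sigma models and symplectic
groupoids, in \emph{Quantization of singular symplectic quotients}, Progr. Math.
198, Birkh\"auser, 2001, 61--93.

\bibitem{cf} M.~Crainic and R.~L. Fernandes, Integrability of Lie brackets,
\emph{Ann. of Math.} 157 (2003), 575--620.

\bibitem{dhl} M.~del Hoyo and D.~L\'opez Garcia, On Hausdorff integrations of Lie
algebroids, arXiv:2003.14364.

\bibitem{ee} J.~Eells and K.~D. Elworthy, Wiener integration on certain manifolds,
in \emph{Problems in non-linear analysis} (C.I.M.E., 1970), Cremonese, 1971.

\bibitem{fs} R.~L. Fernandes and I.~Struchiner, The classifying Lie algebroid of a
geometric structure I: classes of coframes, arXiv:1103.5850.

\bibitem{kelly} G.~M. Kelly, On MacLane's conditions for coherence of natural
associativities, commutativities, etc., \emph{J. Algebra} 1 (1964), 397--402.

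\bibitem{kn} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential
geometry}, Vol.~I, Interscience, 1963.

\bibitem{maxu} K.~C.~H. Mackenzie and P.~Xu, Integration of Lie bialgebroids,
\emph{Topology} 39 (2000), 445--467.

\bibitem{mm:lie2} I.~Moerdijk and J.~Mr\v{c}un, On integrability of infinitesimal
actions, \emph{Amer. J. Math.} 124 (2002), 567--593.

\bibitem{mm} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie
groupoids}, Cambridge University Press, 2003.

\bibitem{nuiten} J.~Nuiten, \emph{Lie algebroids in derived differential topology},
Ph.D. thesis, Utrecht University, 2018.

\bibitem{shaltut} A.~G. Shaltut, A category of locally convex Lie algebroids,
arXiv:2607.07672.

\bibitem{sharpe} R.~W. Sharpe, \emph{Differential geometry: Cartan's generalization
of Klein's Erlangen program}, Grad. Texts in Math. 166, Springer, 1997.

\bibitem{tv} B.~To\"en and G.~Vezzosi, Derived foliations, arXiv:2305.08212.

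\bibitem{trz} G.~Trentinaglia and C.~Zhu, Strictification of \'etale stacky Lie
groups, arXiv:1006.1262.

\bibitem{tz} H.-H. Tseng and C.~Zhu, Integrating Lie algebroids via stacks,
\emph{Compos. Math.} 142 (2006), 251--270; arXiv:math/0405003.

\bibitem{wz} C.~Wockel and C.~Zhu, Integrating central extensions of Lie algebras via
Lie 2-groups, arXiv:1204.5583.

\bibitem{z:tgpd} C.~Zhu, Lie $n$-groupoids and stacky Lie groupoids,
arXiv:math/0609420. See also: $n$-groupoids and stacky groupoids,
\emph{Int. Math. Res. Not.} 2009, 4087--4141; arXiv:0801.2057.

\bibitem{z:lie2} C.~Zhu, Lie II theorem for Lie algebroids via higher groupoids,
arXiv:math/0701024.

\bibitem{z:kan} C.~Zhu, Kan replacement of simplicial manifolds,
\emph{Lett. Math. Phys.} 90 (2009), 383--405.

\end{thebibliography}

\end{document}
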